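\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\den}{\mathrm{den}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Free circle actions on highly connected manifolds\\ without surgery obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang and Su which decides, for $n\equiv5,7\pmod 8$ and up to almost diffeomorphism, which $(n-1)$-connected $(2n+1)$-manifolds with torsion free homology carry a free circle action. The orbit spaces are built by an explicit surgery below the middle dimension.
\end{abstract}

\section{Introduction}\label{se:intro}

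Manifolds in this note are smooth and oriented, and they are closed unless a boundary is mentioned. Actions are smooth, and (co)homology has integer coefficients. The question of \emph{which manifolds carry a free action of the circle} has been studied for homotopy spheres \cite{H66,MY68,BQ26}, for connected sums of products of spheres \cite{GR25}, and for several families of $7$-manifolds \cite{X24,R26}. For $(n-1)$-connected $(2n+1)$-manifolds it was answered in \cite{DL05} when $n=2$ and in \cite{J14} when $n=3$. Jiang and Su \cite{JS25} treated the case of torsion free homology with $n\equiv5,7\pmod 8$. Our purpose is to give a simpler proof of their result.

Two manifolds are called \emph{almost diffeomorphic} if they become diffeomorphic after a homotopy sphere is added to one of them by connected sum. Let $M$ be an $(n-1)$-connected $(2n+1)$-manifold with torsion free homology, and let $b_n(M)$ be its $n$-th Betti number. If $n=4k-1$, write the Pontrjagin class $p_k(M)\in H^{n+1}(M)$ as $l(M)\ge0$ times a primitive class, with $l(M)=0$ when $p_k(M)=0$. As in \cite{JS25}, the starting point is the following classification.

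\begin{theorem}[{\cite[Theorem 7]{W67}, \cite[Theorem 3]{Wi72}, \cite[Theorem B]{C02}, \cite[Theorem 1.10]{SZ22}}]\label{classification}
The almost diffeomorphism type of such a manifold $M$ is determined by $b_n(M)$ if $n\equiv5\pmod 8$, and by the pair $(b_n(M),l(M))$ if $n\equiv7\pmod8$.
\end{theorem}

Suppose that $n=4k-1\equiv7\pmod 8$, so that $k$ is even. Let $B_1=1/6$, $B_2=1/30,\dots$ be the Bernoulli numbers, and let $j_k=\den(B_k/4k)$ be the denominator of $B_k/4k$ in lowest terms. For $l\ge0$ divisible by $(2k-1)!$ (by $12$ if $n=7$), let $X_l$ be the linear $S^n$-bundle over $S^{n+1}$ with Euler number $0$ and Pontrjagin number $l$. It has $b_n(X_l)=1$ and $l(X_l)=l$. We prove the following two theorems.

\begin{theorem}[Jiang--Su]\label{main5}
For $n\equiv5\pmod8$, every $(n-1)$-connected $(2n+1)$-manifold with torsion free homology is almost diffeomorphic to a manifold with a free circle action.
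\end{theorem}

\begin{theorem}[Jiang--Su]\label{main7}
Let $n=4k-1\equiv7\pmod8$, and let $M$ be an $(n-1)$-connected $(2n+1)$-manifold with torsion free homology. Then $M\#\Sigma$ has a free circle action for some homotopy sphere $\Sigma$ exactly when $M$ is almost diffeomorphic to one of
\begin{enumerate}
\item[(1)] $\#_{2r}(S^n\times S^{n+1})$, where $r\ge0$;
\item[(2)] $\#_{2r}(S^n\times S^{n+1})\#X_l$, where $r\geq0$ and $l\ge0$ is a multiple of $(2k-1)!\,j_k$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{invariants}
By Theorem \ref{classification}, case (1) says that $b_n(M)$ is even and $l(M)=0$. Case (2) says that $b_n(M)$ is odd and $(2k-1)!\,j_k$ divides $l(M)$.
\end{remark}

The only earlier proof we know is that of \cite{JS25}. It determines the cohomology rings of the orbit spaces and identifies total spaces by Duan's suspension theorem \cite{D22}. It obtains the actions in case (2) from the surgery obstruction in $L_{8k-2}(\Z)$ and the product formula for that obstruction. None of these steps is needed here. The first two are replaced by one segment of the Gysin sequence, which reads off the invariants of $M$ from three integers attached to the orbit space. The last is replaced by a direct construction. We take the Hopf action on $S^{4k-1}\times P$, where $P$ is a $(2k-1)$-connected almost parallelizable $4k$-manifold, and perform equivariant surgery on disjoint copies of $S^{2k-1}\times S^{2k}$. In the orbit space this surgery lies below the middle dimension, so general position suffices. An Euler characteristic count then shows that no middle homology is left.

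Two ideas are retained from \cite{JS25}: the twisted $\hat A$-genus used in Section \ref{se:number}, and the choice of $\CP^{2k-1}\times P$ as the manifold to be modified. Surgery on products with complex projective spaces was used much earlier by Browder \cite{B68} to construct semifree circle actions, and the manifolds $P$ are those of Milnor and Kervaire \cite{MK60}. Besides Theorem \ref{classification}, we share three classical inputs with \cite{JS25}: Kervaire's formula for $p_k$, the integrality of the $\hat A$-genus, and the order of the image of $J$. Each is stated where it is used, and no lemma of \cite{JS25} is assumed.

Section \ref{se:total} computes the homology of the total space and proves Theorem \ref{main5}. Section \ref{se:number} restricts the Pontrjagin number of an orbit space, and Section \ref{se:construction} realizes all the remaining values. Theorem \ref{main7} follows in Section \ref{se:proof}.

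\section{Homology of the total space}\label{se:total}

Let $n=2m+1\ge3$. The $(2n+1)$-manifolds with a free circle action are the total spaces $N_t$ of principal circle bundles over $2n$-manifolds $N$, where $t\in H^2(N)$ is the Euler class. Regard $t$ as a map $N\to\CP^\infty$, whose homotopy fibre is $N_t$. Then $N_t$ is $(n-1)$-connected if and only if the map $t$ is $n$-connected, and in this case we call $(N,t)$ \emph{admissible}. Since $H_n(\CP^\infty)=0$, Whitehead's theorem shows that admissibility means
\[
\pi_1(N)=0\quad\text{and}\quad t_*\colon H_i(N)\xrightarrow{\ \cong\ }H_i(\CP^\infty)\ \text{ for } i<n.
\]
For any pair $(N,t)$ put
\[
e(N)=\langle t^n,[N]\rangle\qquad\text{and, if } n=4k-1,\qquad d(N)=\langle t^m p_k(N),[N]\rangle .
\]
Both numbers are invariant under oriented bordisms over which $t$ extends.

\begin{lemma}\label{gysin}
Let $(N,t)$ be admissible and let $M=N_t$. Then $b_n(N)$ is even, $\chi(N)=n+1-b_n(N)$, and $M$ has torsion free homology if and only if $e(N)\in\{0,\pm1\}$. Moreover:
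\begin{enumerate}
\item[(a)] if $e(N)=\pm1$, then $b_n(M)=b_n(N)$ and $l(M)=0$;
\item[(b)] if $e(N)=0$, then $t^{m+1}=0$, $b_n(M)=b_n(N)+1$ and $l(M)=|d(N)|$.
\end{enumerate}
The assertions about $l(M)$ refer to $n=4k-1$.
\end{lemma}

\begin{proof}
In degrees below $n$, the (co)homology of $N$ is that of $\CP^\infty$. In particular $H^n(N)$ is free, and its rank is even because the intersection form is skew-symmetric and nonsingular. Poincar\'e duality gives the value of $\chi(N)$. It also shows that $H^{n+2}(N)=0$ and that $x\mapsto\langle t^mx,[N]\rangle$ is an isomorphism $H^{n+1}(N)\cong\Z$. This isomorphism sends $t^{m+1}$ to $e(N)$ and $p_k(N)$ to $d(N)$.

Let $\pi\colon M\to N$ be the projection. As $H^{n-1}(N)=\Z t^m$, the Gysin sequence from $H^{n-1}(N)$ to $H^{n+2}(N)$ reads
\[
\Z\xrightarrow{\ e(N)\ }\Z\xrightarrow{\ \pi^*\ }H^{n+1}(M)\longrightarrow H^n(N)\longrightarrow0 .
\]
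Hence
\[
H_n(M)\cong H^{n+1}(M)\cong \Z/e(N)\Z\,\oplus\,\Z^{b_n(N)},
\]
and this is the only homology group of $M$ that can have torsion. Finally $TM\cong\pi^*TN\oplus\mathbb R$, so $p_k(M)=\pi^*p_k(N)$ is the class of $d(N)$ in the first summand. All the assertions follow.
\end{proof}

If $(N,t)$ is admissible, then so is $N\#(S^n\times S^n)$ with the same class $t$. This operation raises $b_n(N)$ by $2$ and leaves $e(N)$ and $d(N)$ unchanged. In the examples below, $t$ is the standard generator on the projective space.

\begin{proof}[Proof of Theorem \ref{main5}]
The manifolds $\CP^n$ and $\CP^m\times S^{n+1}$ are admissible with $b_n=0$, and they have $e=1$ and $e=0$ respectively. Add $r$ copies of $S^n\times S^n$ to each. By Lemma \ref{gysin}, the total spaces have torsion free homology, with $b_n=2r$ and $b_n=2r+1$ respectively. Every Betti number thus occurs, and Theorem \ref{classification} applies.
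\end{proof}

\section{Pontrjagin numbers of the orbit spaces}\label{se:number}

From now on $n=4k-1$ with $k$ even, so $m=2k-1$. We use two classical facts.

\smallskip\noindent
\emph{Kervaire's formula} \cite[Lemma 1.1]{K59}. Suppose a stable vector bundle is trivialized over the $(4k-1)$-skeleton of its base, and let $\beta\in H^{4k}(-;\pi_{4k-1}(SO))=H^{4k}(-;\Z)$ be the obstruction to extending the trivialization. Then, as $k$ is even, $p_k=\pm(2k-1)!\,\beta$.

\smallskip\noindent
\emph{The integrality theorem} \cite[Theorem 26.1.1]{H95}. If $c\in H^2(N)$ reduces to $w_2(N)$ and $\eta$ is a virtual complex vector bundle over $N$, then $\langle \mathrm{ch}(\eta)\exp(c/2)\hat A(N),[N]\rangle$ is an integer. The coefficient of $p_k$ in $\hat A$ is $-B_k/(2\cdot(2k)!)$ \cite[3.4]{BH60}.

\smallskip
The following argument is that of Jiang and Su.

\begin{lemma}\label{restriction}
If $(N,t)$ is admissible and $e(N)=0$, then $(2k-1)!\,j_k$ divides $d(N)$.
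\end{lemma}

\begin{proof}
The manifold $N_t$ is $(4k-2)$-connected and $\pi_{4k-2}(SO)=0$, so it is stably parallelizable over its $(4k-1)$-skeleton. Kervaire's formula and Lemma \ref{gysin}(b) give $d(N)=(2k-1)!\,q$ with $q\in\Z$.

Since $H_1(N)=0$ and $H_2(N)\cong\Z$, the class $w_2(N)$ has an integral lift $c$. Let $L$ be the line bundle with $c_1(L)=t$, and take $\eta=(L-1)^{2k-1}$. As $t^{2k}=0$, we have $\mathrm{ch}(\eta)=t^{2k-1}$. This class annihilates $c$ and $p_1(N),\dots,p_{k-1}(N)$, because they are multiples of positive powers of $t$. Only the $p_k$-term survives in the integrality theorem, so
\[
\frac{B_k}{2\cdot(2k)!}\,d(N)=\frac{B_k}{4k}\,q
\]
is an integer. Thus $j_k$ divides $q$.
\end{proof}

\section{A construction of orbit spaces}\label{se:construction}

A manifold is \emph{almost parallelizable} if the complement of a point is stably parallelizable. We first recall the standard examples \cite{MK60}. They depend on the theorem of Adams and Quillen (\cite[Theorem 3.7]{A65}, \cite{Q71}) that the image of $J\colon\pi_{4k-1}(SO)\cong\Z\to\pi_{4k-1}^s$ has order $j_k$.

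\begin{lemma}\label{parallelizable}
For every multiple $l$ of $(2k-1)!\,j_k$ there is a $(2k-1)$-connected almost parallelizable $4k$-manifold $P$ with $\langle p_k(P),[P]\rangle=\pm l$.
\end{lemma}

\begin{proof}
The element $\beta=l/(2k-1)!$ of $\pi_{4k-1}(SO)$ lies in the kernel of $J$. By the Pontrjagin--Thom theorem, $S^{4k-1}$ with its standard framing twisted by $\beta$ bounds a compact connected framed manifold $P_0$. The manifold $P=P_0\cup D^{4k}$ is almost parallelizable with obstruction $\pm\beta$, so its Pontrjagin number is $\pm l$ by Kervaire's formula. Surgeries below the middle dimension in the interior of $P_0$ make it $(2k-1)$-connected and keep it stably parallelizable \cite[Theorem 5.5]{KM63}. They do not change the Pontrjagin numbers of $P$.
\end{proof}

\begin{proposition}\label{construction}
Let $P$ be a $(2k-1)$-connected almost parallelizable $4k$-manifold. There is an admissible pair $(N,t)$ of dimension $8k-2$ with
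\[
b_n(N)=0,\qquad e(N)=0,\qquad d(N)=\langle p_k(P),[P]\rangle .
\]
\end{proposition}

\begin{proof}
Let $N_0=\CP^{2k-1}\times P$, and let $t$ be the generator coming from the first factor. Since $t^{2k}=0$, we have $e(N_0)=0$ and $d(N_0)=\langle p_k(P),[P]\rangle$. We construct a bordism from $N_0$ to the required pair.

\smallskip\noindent
\emph{The surgery.} Put $C=\CP^{k-1}\subset\CP^{2k-1}$. The group $H_{2k}(P)$ is free, and by the Hurewicz theorem it has a basis represented by maps $f_1,\dots,f_s\colon S^{2k}\to P$. Since $2\dim(C\times S^{2k})=8k-4<\dim N_0$, the maps
\[
C\times S^{2k}\longrightarrow N_0,\qquad (z,x)\longmapsto(z,f_j(x)),
\]
are homotopic to embeddings $\varphi_j$ with disjoint images.

Let $E\to C$ be the sum of the normal bundle of $C$ in $\CP^{2k-1}$ and a trivial bundle of rank $2k$. Its real rank is $4k$. Both $TS^{2k}$ and $f_j^*TP$ are stably trivial, so the normal bundle of $\varphi_j$ is stably isomorphic to the pullback of $E$. The rank $4k$ exceeds the dimension $4k-2$ of the base, so these bundles are isomorphic. Hence each $\varphi_j$ has a tubular neighbourhood $D(E)\times S^{2k}$, where $D(E)$ is the disc bundle, with boundary $S(E)$.

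Form a bordism $T$ by attaching $s$ copies of $D(E)\times D^{2k+1}$ to $N_0\times[0,1]$ along these neighbourhoods in $N_0\times\{1\}$, and rounding corners. The new boundary $N$ arises from $N_0$ by replacing each $D(E)\times S^{2k}$ with $S(E)\times D^{2k+1}$.

\smallskip\noindent
\emph{Admissibility.} Up to homotopy, $T$ is $N_0$ with copies of $C\times D^{2k+1}$ attached by the maps $\varphi_j$. The new cells have dimension at least $2k+1$, so $T$ is simply connected and $t$ extends over $T$. By the choice of the $f_j$, the boundary homomorphism takes
\[
H_*(T,N_0)\cong\bigoplus_{j=1}^s H_*\bigl(C\times D^{2k+1},\,C\times S^{2k}\bigr)
\]
isomorphically onto the subgroup $K=H_*(C)\otimes H_{2k}(P)$ of $H_*(N_0)$. Therefore $H_*(T)=H_*(N_0)/K$. In degrees below $4k$, the K\"unneth formula gives $H_*(N_0)=H_*(\CP^{2k-1})\oplus K$. It follows that $t\colon T\to\CP^\infty$ is $(4k-1)$-connected.

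Viewed from the other end, $T$ is, up to homotopy, $N$ with copies of $D(E)$ attached along $S(E)$. These cells have dimension at least $4k$, so the inclusion $N\to T$ is also $(4k-1)$-connected. Hence $(N,t)$ is admissible.

\smallskip\noindent
\emph{The invariants.} Bordism invariance gives $e(N)=e(N_0)$ and $d(N)=d(N_0)$. Each replacement lowers the Euler characteristic by $2k$, because $\chi(D(E)\times S^{2k})=2k$ and $\chi(S(E))=0$. Thus
\[
\chi(N)=2k(s+2)-2ks=4k=n+1,
\]
and $b_n(N)=0$ by Lemma \ref{gysin}.
\end{proof}

\section{Proof of Theorem \ref{main7}}\label{se:proof}

\begin{proof}[Proof of Theorem \ref{main7}]
We use the conditions in the form given in Remark \ref{invariants}. Adding a homotopy sphere changes neither $b_n$ nor $l$.

Suppose that $M\#\Sigma$ has a free circle action, with orbit space $N$ and Euler class $t$. Then $(N,t)$ is admissible, and $e(N)\in\{0,\pm1\}$ by Lemma \ref{gysin}. If $e(N)=\pm1$, then $b_n(M)$ is even and $l(M)=0$, which is case (1). If $e(N)=0$, then $b_n(M)$ is odd and $l(M)=|d(N)|$. This is case (2) by Lemma \ref{restriction}.

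For the converse, we choose an admissible pair $(N,t)$ with $b_n(N)=0$. In case (1) take $N=\CP^n$, so that $e(N)=1$. In case (2), Lemma \ref{parallelizable} and Proposition \ref{construction} provide one with $e(N)=0$ and $|d(N)|=l(M)$. Now add $r$ copies of $S^n\times S^n$ to $N$, where $b_n(M)$ is $2r$ or $2r+1$. By Lemma \ref{gysin}, the total space of the resulting circle bundle is $(n-1)$-connected, has torsion free homology, and has the same invariants $b_n$ and $l$ as $M$. By Theorem \ref{classification} it is diffeomorphic to $M\#\Sigma$ for some homotopy sphere $\Sigma$.
\end{proof}

{\footnotesize
\begin{thebibliography}{KM63}

\bibitem[Ada65]{A65} J.~F. Adams, On the groups $J(X)$. II, \emph{Topology} 3 (1965), 137--171.

\bibitem[BQ26]{BQ26} T. Bauer and J.~D. Quigley, Infinite families of very exotic spheres with free $S^1$- and $S^3$-actions, arXiv:2603.23241.

\bibitem[BH60]{BH60} A. Borel and F. Hirzebruch, Characteristic classes and homogeneous spaces. III, \emph{Amer. J. Math.} 82 (1960), 491--504.

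\bibitem[Bro68]{B68} W. Browder, Surgery and the theory of differentiable transformation groups, in \emph{Proc. Conf. on Transformation Groups (New Orleans, 1967)}, Springer, 1968, 1--46.

\bibitem[Cro02]{C02} D. Crowley, \emph{The classification of highly connected manifolds in dimensions 7 and 15}, Ph.D. thesis, Indiana University, 2002.

\bibitem[Dua22]{D22} H. Duan, Circle actions and suspension operations on smooth manifolds, preprint, 2022.

\bibitem[DL05]{DL05} H. Duan and C. Liang, Circle bundles over 4-manifolds, \emph{Arch. Math.} 85 (2005), 278--282.

\bibitem[GR25]{GR25} F. Galaz-Garc\'ia and P. Reiser, Free torus actions and twisted suspensions, \emph{Forum Math. Sigma} 13 (2025), e3.

\bibitem[Hir95]{H95} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, Classics in Mathematics, Springer, 1995.

\bibitem[Hsi66]{H66} W.-C. Hsiang, A note on free differentiable actions of $S^1$ and $S^3$ on homotopy spheres, \emph{Ann. of Math.} 83 (1966), 266--272.

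\bibitem[Jia14]{J14} Y. Jiang, Regular circle actions on 2-connected 7-manifolds, \emph{J. London Math. Soc.} 90 (2014), 373--387.

\bibitem[JS25]{JS25} Y. Jiang and Y. Su, Free circle actions on $(n-1)$-connected $(2n+1)$-manifolds, \emph{Pacific J. Math.} 338 (2025), 1--17. Comparisons in the text refer to the version arXiv:2409.03194.

\bibitem[Ker59]{K59} M. Kervaire, A note on obstructions and characteristic classes, \emph{Amer. J. Math.} 81 (1959), 773--784.

\bibitem[KM63]{KM63} M. Kervaire and J. Milnor, Groups of homotopy spheres. I, \emph{Ann. of Math.} 77 (1963), 504--537.

\bibitem[MK60]{MK60} J. Milnor and M. Kervaire, Bernoulli numbers, homotopy groups, and a theorem of Rohlin, in \emph{Proc. Internat. Congress Math. 1958}, Cambridge Univ. Press, 1960, 454--458.

\bibitem[MY68]{MY68} D. Montgomery and C.~T. Yang, Differentiable actions on homotopy seven spheres. II, in \emph{Proc. Conf. on Transformation Groups (New Orleans, 1967)}, Springer, 1968, 125--134.

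\bibitem[Qui71]{Q71} D. Quillen, The Adams conjecture, \emph{Topology} 10 (1971), 67--80.

\bibitem[Rei26]{R26} P. Reiser, Free circle actions and positive Ricci curvature on manifolds with the cohomology ring of $S^2\times S^5$, arXiv:2603.29838.

\bibitem[SZ22]{SZ22} A. Senger and A.~Y. Zhang, Inertia groups in the metastable range, preprint.

\bibitem[Wal67]{W67} C.~T.~C. Wall, Classification problems in differential topology. VI, \emph{Topology} 6 (1967), 273--296.

\bibitem[Wil72]{Wi72} D. Wilkens, Closed $(s-1)$-connected $(2s+1)$-manifolds, $s=3,7$, \emph{Bull. London Math. Soc.} 4 (1972), 27--31.

\bibitem[Xu24]{X24} F. Xu, Free circle actions on certain simply connected 7-manifolds, arXiv:2409.04938.

\end{thebibliography}
}
\end{document}
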